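\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\m}{^{-1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Continued fractions over lattices]{Attractors of continued fractions\\ over hyperbolic lattices}
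\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panti proved that the natural extension of a Farey-type map with full branches in an extended Hecke group has a tame domain. We prove tameness with no Markov assumption, over all hyperbolic lattices, and in every dimension. For interval maps with finitely many branches in a non-cocompact Fuchsian group, the only hypothesis is that points are determined by their digits. In general we ask for weak expansion and for finitely many branches modulo cusps. The attractor then has nonempty interior and null boundary, absorbs almost every orbit in finite time, and codes almost every geodesic the same finite number of times. If the branches are full, the dual system satisfies the strong open set condition, and the boundary of its attractor has less than full Hausdorff dimension. Examples show that this bound cannot be improved uniformly, and that the hypotheses cannot be dropped.
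\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Since the work of Nakada, Ito and Tanaka~\cite{NIT}, the usual way of finding the invariant density of a continued fraction map has been to let its branches act on a second variable, and to look for a set on which the resulting map is invertible. Arnoux and Schmidt~\cite{AS} obtained a candidate for this set as the attractor of a contraction. The candidate is useful only if it has positive measure, and in~\cite[\S7]{AS} they ask when this happens. They single out the case in which the branches generate a lattice, where they expect a return map of the geodesic flow.

The attractor has been studied for many individual families, such as $(a,b)$-continued fractions~\cite{KU}, $\alpha$-continued fractions~\cite{KSS}, and the complex Hurwitz map~\cite{EINN}. The closest general result is due to Panti~\cite[Theorem~3.4]{P22}. For a map with finitely many full branches in an extended Hecke group, coming from a decorated tree, he shows that the dual iterated function system satisfies the strong open set condition, and that its attractor is the closure of its interior. In~\cite{P24} he extends this to graph-directed systems defined by finite codes over the modular group. Both proofs linearize the system by a Minkowski function and then apply separation theorems for self-similar sets; they thus depend on the special structure of the group and on the Markov property. In another direction, Lukyanenko and Vandehey~\cite{LV} prove ergodicity results for a large class of higher-dimensional algorithms by a geodesic coding that bypasses the attractor.

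Our main result, Theorem~\ref{main}, shows that tameness needs neither the Markov property, nor a special group, nor dimension one. It applies to two classes of maps. The first consists of \emph{all} interval maps with finitely many branches in a non-cocompact Fuchsian group whose digits determine the point; no expansion is assumed. The second consists of the weakly expanding maps, on a sphere of any dimension, whose branches lie in a lattice and are finitely many modulo cusps. In both cases the attractor has nonempty interior and null boundary, and carries the natural extension. For the second class its suspension is a finite cover of the geodesic flow, which answers the question of Arnoux and Schmidt for these maps. Even for the maps of~\cite{P22} we obtain more: the boundary of the dual attractor has Hausdorff dimension less than~$1$.

The proof regards orbits as paths in the group, and considers the least number of elements needed to intercept all paths travelling between two open sets. Any element of a least such set yields an open piece of the attractor. This argument is modelled on the degree of a finite-to-one code~\cite[Chapter~9]{LM} and on the covering degree of Pisot tilings~\cite{KS}. The idea that paths must pass close to geodesics outside the cusps is also behind the markable geodesics of~\cite{LV}.

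In~\S\ref{s2} we fix notation and recall some hyperbolic geometry. In~\S\ref{s3} we state Theorem~\ref{main} and deduce its consequences for dual maps. In~\S\ref{s4} we give applications, and examples showing that the theorem is sharp in several respects. In~\S\ref{s5} we establish the properties of paths that the two classes share, and in~\S\ref{s6} we derive the theorem from them.

\section{Notation and preliminaries}\label{s2}

Let $d\ge1$, let $\Bb$ be the open unit ball of $\Rb^{d+1}$ with its hyperbolic metric, $o$ its centre, and $\Sb$ its boundary. M\"obius transformations, which may reverse orientation, act on $\overline\Bb$. For $d=1,2$ we identify $\Sb$ with the real or complex projective line. Unless stated otherwise distances and derivatives are euclidean, and $\dim$ is Hausdorff dimension. Put $\delta(z)=1-\abs{z}^2$. For $u,v\in\overline\Bb$, $z\in\Bb$ and $x\in\Sb$ we have
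\begin{gather}
\abs{gu-gv}^2=\abs{g'(u)}\,\abs{g'(v)}\,\abs{u-v}^2,\qquad \abs{g'(z)}=\delta(gz)/\delta(z),\label{e1}\\
\abs{g'(x)}=\frac{\delta(go)}{\abs{g\m o-x}^2}=\frac{\abs{go-gx}^2}{\delta(go)}.\label{e2}
\end{gather}
Hence the measure $\ud\eta=\abs{x-y}^{-2d}\ud x\ud y$ on $\Sb\times\Sb$ is invariant under the diagonal action.

Throughout, $\Gamma$ is a lattice in the M\"obius group, and its \emph{cusps} are its parabolic fixed points. When speaking of the position of an element $\gamma\in\Gamma$ we mean that of $\gamma o$; thus $\gamma$ may lie in a subset of $\overline\Bb$, and a sequence in $\Gamma$ may converge to a point of~$\Sb$. We use the following standard facts; see~\cite{Be}, \cite{Ni}.
\begin{itemize}
\item[(a)] If $\delta(g_jo)\to0$ and $\abs{g_j'(x_j)}$ is bounded away from $0$, then $\abs{g_j\m o-x_j}\to0$. This is immediate from~\eqref{e2}.
\item[(b)] If $g_jo\to b\in\Sb$ and $g_j\m o\to a\in\Sb$, then $g_j\to b$ uniformly on compact subsets of $\overline\Bb\setminus\{a\}$.
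\item[(c)] If $\Gamma$ is not cocompact, its cusps are dense. For each cusp $p$ the orbit $\Gamma o$ misses a horoball based at $p$; equivalently, $\sup_{\gamma\in\Gamma}\abs{\gamma'(p)}<\infty$.
\item[(d)] If $p\in\Sb$ has infinite stabilizer and is not a cusp, then its stabilizer fixes exactly one other point $p^*\in\Sb$.
\item[(e)] The action of $\Gamma$ is minimal on $\Sb$, and ergodic on $(\Sb\times\Sb,\eta)$.
\end{itemize}

A unit tangent vector at $z\in\Bb$ has Hopf coordinates $(x,y,s)$, where $x,y$ are its forward and backward endpoints and $s=\log(\delta(z)/\abs{z-x}^2)$. The geodesic flow translates $s$, and $g(x,y,s)=(gx,gy,s-\log\abs{g'(x)})$. We write $\vol$ for the measure induced by $\ud\eta\ud s$ on $\Gamma\backslash T^1\Bb$.

We need the \emph{dimension drop theorem} (\cite{EKP} for non-cocompact lattices, \cite{KM} in general): for every nonempty open $O\subset T^1\Bb$, the vectors whose forward geodesic orbit misses $\Gamma O$ form a set of Hausdorff dimension less than $2d+1$. The cited papers work on the quotient of the group, that is, on the frame bundle; the statement descends to $T^1\Bb$.

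\begin{definition}
A \emph{box} is a pair $(B,A)$ of relatively open subsets of $\overline\Bb$ that both meet $\Sb$ and have disjoint closures. A sequence $\beta_j\in\Gamma$ \emph{zooms} $(B,A)$ into $y\in\Sb$ if $\beta_j\m y$ converges to a point of $A\cap\Sb$ and $\beta_j\m o$ converges to a point of $B\cap\Sb$. We let $E(B,A)$ be the set of points into which at least one of $(B,A)$ and $(A,B)$ cannot be zoomed.
\end{definition}

\begin{lemma}\label{zoom}
\begin{enumerate}
\item If $\beta_j$ zooms $(B,A)$ into $y$, then $\beta_jo\to y$. For every compact $Q\subset\overline\Bb\setminus\{y\}$ and all large $j$, we have $y\in\beta_jA$ and $Q\subset\beta_jB$.
\item $E(B,A)$ is a $\Gamma$-invariant Borel set of dimension less than $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $b=\lim\beta_j\m o$. If $\beta_jo$ accumulated at a point other than $y$, then by~(b) $\beta_j\m y$ would accumulate at $b\notin\overline A$. Thus $\beta_jo\to y$, and by~(b) again $\beta_j\m\to b$ uniformly on $Q$.

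(2) The set is clearly Borel. It is invariant because $\gamma\beta_j$ zooms into $\gamma y$ whenever $\beta_j$ zooms into $y$. By symmetry it is enough to bound the dimension of the set $Y$ of points into which $(B,A)$ cannot be zoomed.

Choose a nonempty relatively compact open $O\subset T^1\Bb$ whose forward and backward endpoints lie in compact sets $A'\subset A\cap\Sb$ and $B'\subset B\cap\Sb$. Suppose that the orbit of a vector $v$ with forward endpoint $y$ lies in $\beta_jO$ at times $s_j\to+\infty$. Then $\beta_j\m y\in A'$. Also, $\beta_j\m v$ is obtained by flowing a vector of $O$ backwards for time $s_j$, so $\beta_j\m o$ accumulates only in $B'$. Hence a subsequence zooms $(B,A)$ into $y$.

The vectors with forward endpoint in $Y$ therefore eventually avoid $\Gamma O$, and by the dimension drop theorem they form a set of dimension less than $2d+1$. This set is locally $Y\times\Rb^{d+1}$, whence $\dim Y<d$.
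\end{proof}

\section{Continued fraction maps}\label{s3}

\begin{definition}
Let $X\subset\Sb$ be a nonempty open set whose boundary $D$ is Lebesgue null. A \emph{continued fraction map} over $\Gamma$ is a map $F:X\to\overline X$ that agrees near each $x\in X$ with an element $F_x\in\Gamma$, its \emph{branch} at $x$. We write $F^n_x$ for the branch of $F^n$ at $x$, and set
\[
F_e(x,y)=(F_xx,F_xy)\qquad\text{on }X\times\Sb.
\]
The \emph{attractor} $\Omega$ is the intersection of $\Sb\times\Sb$ with the closure of the set of all pairs $(F^nx,F^n_xo)$, where $n\ge0$ and $x\in X$ is in the domain of $F^n$.
\end{definition}

The set $\Omega$ is compact and contained in $\overline X\times\Sb$. The local homeomorphism $F_e$, where defined, maps $\Omega$ into itself, and hence maps the interior of $\Omega$ into itself.

A set $\Mc\subset\Gamma$ is \emph{finite modulo cusps} if there is a finite set of cusps such that all but finitely many elements of $\Mc$ send some point of this set to a point of this set.

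\begin{definition}\label{types}
The map $F$ is of \emph{type~I} if $d=1$, $\Gamma$ is not cocompact, $D$ is finite, and there is no interval on which all iterates of $F$ are defined. It is of \emph{type~II} if the following two conditions hold.
\begin{itemize}
\item[(II.1)] The set of its branches is finite modulo cusps.
\item[(II.2)] The number $c=\inf_{n,x}\abs{(F^n)'(x)}$ is positive, and there is a finite set $\Pc\subset\Sb$ as follows. For every neighbourhood $U$ of $\Pc$ and every $L$ there is $M$ such that $\abs{(F^n)'(x)}>L$ whenever $F^ix\notin U$ for at least $M$ indices $i<n$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $F$ be of type I or II. There exist an integer $k\ge1$ and a $\Gamma$-invariant Borel set $E\subset\Sb$, with $\dim E<d$, for which the statements below hold. Call \emph{regular} the points outside $\Gamma D\cup E$, and let $\Omega'$ be the set of $(x,y)\in\Omega$ with $x$ regular and $y\notin E$.
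\begin{enumerate}
\item The interior of $\Omega$ is nonempty and contains $\Omega'$. In particular $\partial\Omega$ is Lebesgue null,
\[
\dim\partial\Omega\le d+\max\{\dim D,\dim E\},
\]
and the fibre of $\Omega$ over any regular point has its boundary in $E$. Moreover, $(x,x)\notin\Omega$ for $x\notin E$.
\item If $x\in X$ is regular, then $(F^n_x)\m o\to x$ and, for every $y\ne x$, the point $F_e^n(x,y)$ is interior to $\Omega$ for all large $n$.
\item $F_e$ is an $\eta$-preserving bijection of $\Omega'$. The first marginal $\mu$ of the restriction of $\eta$ to $\Omega$ is $\sigma$-finite, absolutely continuous and $F$-invariant. The system $(\Omega,\eta,F_e)$ is the natural extension of $(X,\mu,F)$; it is conservative and has at most $k$ ergodic components.
\item Almost every $\Gamma$-orbit in $\Sb\times\Sb$ meets $\Omega$ in exactly $k$ orbits of $F_e$.
\item If $F$ is of type~II, there is a function $r\ge0$, differing from $\log\abs{F'}$ by the coboundary of a bounded function, such that the suspension of $F_e$ under $r$ is a $k$-to-one extension of the geodesic flow. We have
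\[
\int r\ud\mu=k\vol(\Gamma\backslash T^1\Bb).
\]
\end{enumerate}
\end{theorem}

We say that $F$ has \emph{full branches} if there are an open set $U\supset X$ and a partition of $X$ into open sets $X_a$ such that $F$ agrees on $X_a$ with some $g_a\in\Gamma$, and $g_aX_a=U$. The $g_a$ then form the \emph{dual system}. Its attractor $K$ is the set of points of $\Sb$ in the closure of $\{g_{a_n}\cdots g_{a_1}o\}$. Each product $g_{a_n}\cdots g_{a_1}$ is the branch of $F^n$ on an open set that is mapped onto $U$, and therefore
\begin{equation}\label{e3}
\Omega=\overline U\times K.
\end{equation}

\begin{corollary}\label{dual}
Let $F$ be of type I or II with full branches, and let $V$ be the interior of $K$. Then:
\begin{enumerate}
\item $\overline V=K$;
\item the sets $g_aV$ are pairwise disjoint nonempty open subsets of $V$;
\item $K\setminus\bigcup_ag_aV$, and in particular $\partial K$, has dimension less than $d$.
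\end{enumerate}
The dual map $F_\sharp$, defined by $g_a\m$ on $g_aV$, preserves the second marginal of $(\Omega,\eta)$, and has $(\Omega,\eta,F_e\m)$ as its natural extension.
\end{corollary}

\begin{remark}\label{rem}
\begin{enumerate}
\item The maps of~\cite{P22} are of type~I, with $U=(0,\infty)$. Conjugation by $x\mapsto-1/x$ turns the inverse of a matrix into its transpose, and so turns our dual system into Panti's. Thus Corollary~\ref{dual} contains the key statement~\cite[Theorem~3.4(1)]{P22}, with ``Lebesgue null'' improved to ``of dimension less than $1$''.
\item In type~I it is enough to assume that $\Gamma$ is discrete and not cocompact. Indeed, the branches generate a finitely generated group $\Gamma_0$, and $\Gamma_0D$ is dense in $X$. Hence the limit set of $\Gamma_0$ contains $X$, and so $\Gamma_0$ and $\Gamma$ are lattices.
\item Condition (II.2) is unaffected by a smooth change of metric. It holds if $\abs{(F^n)'}\ge c_0\lambda^n$ with $c_0>0$ and $\lambda>1$. It also holds if $\abs{F'}\ge1$ and $\abs{F'}$ is bounded away from $1$ outside each neighbourhood of a finite set.
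\item Without full branches we do not claim that $\Omega$ is the closure of its interior. The remainder lies in $\partial\Omega$, and plays no role in the natural extension.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Corollary~\ref{dual} assuming Theorem~\ref{main}]
By~\eqref{e3} and Theorem~\ref{main}(1), $V$ is nonempty and contains $K\setminus E$. Since $g_aK\subset K$, we have $g_aV\subset V$. Let $y=\lim h_jo\in K$, where the $h_j$ are products of the $g_a$. We may assume that $h_j\m o$ converges. If $v\in V$ differs from its limit, then $h_jv\to y$ by~(b). This proves~(1).

Fix a regular $x\in U$ and let $y\in K\setminus E$. The preimages of $(x,y)$ in $\Omega'$ are the points $g_a\m(x,y)$ with $g_a\m y\in V$, and they are distinct for distinct $a$. By Theorem~\ref{main}(3), $y$ lies in exactly one $g_aV$. This gives~(3), and also~(2), because $E$ has empty interior.

It follows that $F_e\m$ is a skew product over $F_\sharp$. Points of $K\setminus E$ lie outside $\overline U$ by Theorem~\ref{main}(1), so the second marginal is $\sigma$-finite. Finally, the second coordinates of the points $F_e^n(x,y)$, $n\ge0$, determine all branches $F^n_x$, and these determine $x$ by Theorem~\ref{main}(2).
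\end{proof}

\section{Examples: scope and sharpness}\label{s4}

\begin{example}
Rosen's maps and Nakada's $\alpha$-continued fraction maps, for every $0<\alpha\le1$, are of type~II. Indeed, their branches send the cusp $0$ to the cusp $\infty$, and their second iterates are uniformly expanding. Thus their attractors have boundaries of dimension less than $2$, whether or not the map is Markov.

The same applies, with $d=2$ and $\Gamma=\PGL_2\Zb[i]$, to the Hurwitz map $z\mapsto1/z-[1/z]$ on the unit square centred at $0$. It also applies to the variants based on any translate of this square with closure in the open unit disk. Here $\dim D=1$. The fractal fibres of the Hurwitz attractor, constructed in~\cite{EINN}, are therefore Jordan measurable, with boundaries of dimension less than $2$.
\end{example}

\begin{example}
The bound $\dim\partial K<1$ cannot be improved uniformly, even for the maps of~\cite{P22} over $\PSL_2\Zb$. Let $a(x)=x/(x+1)$ and $b(x)=x+1$. Fix $n\ge3$ and put $w=a^{n-1}b$. Let $\Cc$ consist of $wa$, $wb$, and all words of length $n$ in $a,b$ other than $w$. This is a maximal prefix code, so its words are the inverse branches of a Farey-type map on $(0,\infty)$.

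Put $J=[-\infty,0]$. Each irrational $y\in J$ has a unique left-infinite word $\cdots v_2v_1$ such that $y\in(v_m\cdots v_1)\m J$ for all $m$. The lengths of its runs are the partial quotients of $-y$. We have $y\in K$ precisely when every $v_m\cdots v_1$ is a suffix of a product of words of $\Cc$.

Suppose that all partial quotients of $-y$ are at most $n-2$, and let $v=v_m\cdots v_1$ with $m$ a multiple of $n$. Then $v$ does not contain $a^{n-1}$, so it is a product of words of $\Cc$. Hence $y\in K$.

On the other hand, $bwv$ is not a suffix of such a product. Indeed, it contains $w$ only once, at distance $m\equiv0\pmod n$ from its right end. Parsing from the right, we therefore meet only code words of length $n$ until $v$ is exhausted. The next code word would have to be $w$ or $bw$, and neither is in $\Cc$. So $(bwv)\m J$ contains no irrational point of $K$. Letting $m\to\infty$ we obtain $y\in\partial K$.

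By Jarn\'\i k's theorem~\cite{Ja}, the set of numbers with partial quotients at most $n-2$ has dimension tending to $1$ as $n\to\infty$. Hence so has $\partial K$.
\end{example}

\begin{example}
Without (II.1), Cantor attractors of positive measure do occur, and so do null attractors. We use a variant of the {\L}ukasiewicz code. Let $G$ be the Gauss map, and let $\theta_0=\log_2(4/3)$ be the Gauss measure of the digit $1$. Fix $\theta\in[\theta_0,1)$. Give the digit $1$ weight $1-\theta$ and every other digit weight $-\theta$, and let $S_n(x)$ be the total weight of the first $n$ digits of $x$. Put
\[
Y^+=\{x:S_n(x)\ge0\text{ for all }n\ge1\},\qquad Y^-=\{x:S_n(x)<0\text{ for all }n\ge1\}.
\]

If $\theta>\theta_0$, then $S_n\to-\infty$ almost everywhere. So $Y^+$ is null, and $Y^-$ is not, because almost every sequence $(S_n(x))_{n\ge0}$ has a last maximum. If $\theta=\theta_0$, both sets are null. Indeed, $S_n$ never vanishes for $n\ge1$, since $\theta_0$ is irrational. If $Y^\pm$ had positive measure, the weight accumulated up to the first return to $Y^\pm$ would thus have nonzero integral over $Y^\pm$; but by Kac's formula this integral is $\int S_1=0$.

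Let $\Cc$ be the set of words of negative weight that have no shorter prefix of negative weight. Define $F=G^n$ on the open cylinder of each word of length $n$ in $\Cc$. As $Y^+$ is null, $F$ is a continued fraction map over $\PGL_2\Zb$ with full branches on $(0,1)$. Code words end in a digit greater than $1$, so $\abs{F'}\ge4$ and (II.2) holds.

A word is a product of code words if and only if all its nonempty suffixes have negative weight. In the coordinate $v=-1/y$ the branch $y\mapsto1/y-a$ reads $v\mapsto1/(a+v)$, so the dual system writes digits in reverse order. In this coordinate $K$ therefore coincides with $Y^-$, up to rational points. Every cylinder contains a subcylinder of positive weight, so $K$ is nowhere dense. It has positive measure if $\theta>\theta_0$, and is null if $\theta=\theta_0$.
\end{example}

\begin{example}
Discreteness cannot be dropped: the attractor of the doubling map is $[0,1]\times\{\infty\}$. More interestingly, type~I cannot be extended to cocompact groups.

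Let $\Gamma$ uniformize a closed orientable hyperbolic surface. By Birkhoff and Fried~\cite{Fr}, the geodesic flow has a surface of section of genus one. After its boundary components are collapsed to points, the return map is conjugate to a hyperbolic automorphism of the torus. The weak stable foliation of the flow traces on the section the stable foliation of this automorphism, which is an irrational linear one. (Ghys~\cite{Gh} uses this section to study the transverse structure of the foliation.)

Take a short arc in the interior of the section, transverse to the foliation. Lift it to $T^1\Bb$, and identify it with an interval of $\Sb$ by means of the forward endpoint. Let $F$ be the first return map of the leaves to this arc. It is undefined at the finitely many points whose leaf first runs into a collapsed component or an endpoint of the arc.

The forward endpoint is constant on weak stable leaves, so $F$ is a continued fraction map over $\Gamma$ with $D$ finite. It is topologically conjugate to a minimal interval exchange, so there is no interval on which all its iterates are defined. But $F$ is injective, and hence cannot have a natural extension with fibres of positive measure. The conclusion of Theorem~\ref{main} fails.
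\end{example}

\section{Paths in the lattice}\label{s5}

From now on $F$ is of type I or II. The set $\Sb_0=\Sb\setminus\Gamma D$ is a dense $G_\delta$ of full measure.

Let $\xi\in\Sb_0$. We call $\gamma\in\Gamma$ \emph{admissible} for $\xi$ if $x=\gamma\m\xi\in X$. All iterates of $F$ are then defined at $x$, and the \emph{$\xi$-path} from $\gamma$ is the sequence of \emph{vertices}
\[
\gamma_n=\gamma(F^n_x)\m,\qquad n\ge0.
\]
Thus $\gamma_n\m\xi=F^nx$. We say that the path is \emph{aimed at} $\xi$, or at any set containing $\xi$. Paths have the following elementary properties.
\begin{itemize}
\item[(P1)] Two $\xi$-paths that meet coincide from then on. Left multiplication by $\beta\in\Gamma$ turns $\xi$-paths into $\beta\xi$-paths.
\item[(P2)] A finite segment of a $\xi$-path is a segment of a $\xi'$-path for all $\xi'\in\Sb_0$ close to $\xi$.
\item[(P3)] A point $(\xi,y)\in\Sb\times\Sb$ is in $\gamma\Omega$ if and only if, for all neighbourhoods $B$ of $\xi$ and $A$ of $y$ in $\overline\Bb$, some path aimed at $B$ starts in $A$ and passes through $\gamma$. By (P2), the target of this path may be taken in any prescribed dense subset of $\Sb_0$.
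\item[(P4)] The elements admissible for $\xi\in\Sb_0$ accumulate at every point of $\Sb$.
\end{itemize}
Property (P3) restates the definition of $\Omega$. For (P4), by minimality $\Sb$ is covered by finitely many translates $\phi X$, and then for each $\beta\in\Gamma$ one of the elements $\beta\phi$ is admissible.

\begin{proposition}\label{vis}
For every $\varepsilon>0$ there is a finite set $W\subset\Gamma$ such that every finite path segment disjoint from $W$ has diameter less than $\varepsilon$.
\end{proposition}

\begin{proof}[Proof for type I]
There are finitely many branches, so consecutive vertices are at hyperbolic distance at most some $\ell$. Choose finitely many radii, ending at cusps, that cut $\Bb$ into sectors of angle less than $\varepsilon/2$. By~(c), only finitely many elements of $\Gamma$ are within hyperbolic distance $\ell$ of these radii. Let $W$ consist of them and of all $\gamma$ with $\abs{\gamma o}\le1-\varepsilon/2$. A segment disjoint from $W$ stays in a single sector, within $\varepsilon/2$ of $\Sb$.
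\end{proof}

\begin{proof}[Proof for type II]
We write $C$ for constants independent of the path.

\smallskip\noindent\emph{Claim 1.} If $\Mc$ is finite modulo cusps then, for all $\gamma\in\Gamma$ and $g\in\Mc$, the points $z=\gamma o$ and $z'=\gamma g\m o$ satisfy
\[
\abs{z-z'}\le C\bigl(\delta(z)^{1/2}+\delta(z')^{1/2}\bigr).
\]

\noindent\emph{Proof of Claim 1.} Suppose $gp=q$, with $p,q$ in the given finite set of cusps. By~\eqref{e2} and~(c), $\abs{z-\gamma p}^2=\delta(z)\abs{\gamma'(p)}\le C\delta(z)$. In the same way $\abs{z'-\gamma g\m q}^2\le C\delta(z')$, and $\gamma g\m q=\gamma p$. For each of the finitely many remaining $g$, \eqref{e1} gives $\abs{z-z'}^2\le\delta(z)/\delta(g\m o)$.

\smallskip\noindent\emph{Claim 2.} For every $L$ there is a neighbourhood $U$ of $\Pc$ such that the following set $\Mc$ is finite modulo cusps: the set of all $F^n_x$ for which $x,\ldots,F^nx\in U$ and $\abs{(F^{j-i})'(F^ix)}\le L$ whenever $0\le i\le j\le n$.

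\smallskip\noindent\emph{Proof of Claim 2.} Let $U$ be the union of disjoint balls $U_p$ of radius $\kappa$ around the points $p\in\Pc$. We first show that, if $\kappa$ is small, the conditions $x\in U_p$, $Fx\in U_q$, $\abs{F'(x)}\le L$ imply $F_xp=q$.

If not, there are $p,q\in\Pc$, branches $g_j$ and points $x_j\to p$ with
\[
g_jx_j\to q,\qquad c\le\abs{g_j'(x_j)}\le L,\qquad g_jp\ne q.
\]
By continuity no branch occurs infinitely often. By (II.1) we may thus assume that $g_jp_0=q_0$ for fixed cusps $p_0,q_0$. The numbers $\abs{g_j'(p_0)}$ and $\abs{(g_j\m)'(q_0)}$ are reciprocal and bounded by~(c), so both are bounded away from $0$. By~(a), $g_j\m o$ tends both to $p$ and to $p_0$, while $g_jo$ tends both to $q$ and to $q_0$. Hence $g_jp=q$, a contradiction.

It follows that $g=F^n_x\in\Mc$, with $x\in U_p$ and $gx\in U_q$, maps $p$ to $q$. If $p$ is a cusp, so is $q$, as required. If $p$ has finite stabilizer, there are finitely many such $g$. Otherwise (d) applies, and $gp^*=q^*$. We may assume that $2\kappa<\abs{p-p^*}$ for all such $p\in\Pc$. Then~\eqref{e1} gives
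\[
\abs{g'(p^*)}=\frac{\abs{gx-q^*}^2}{\abs{g'(x)}\,\abs{x-p^*}^2}\ge\frac{\kappa^2}{4L}.
\]
So $\abs{g'}$ is bounded away from $0$ at the points $x$ and $p^*$, which are at least $\kappa$ apart. By~(a) there are again finitely many such $g$.

\smallskip
Consider now a $\xi$-path $(\gamma_i)$. Put $z_i=\gamma_io$, $x_i=\gamma_i\m\xi$, and
\begin{equation}\label{e4}
t_i=\abs{(\gamma_i\m)'(\xi)}=\delta(z_i)/\abs{z_i-\xi}^2.
\end{equation}
Then $\delta(z_i)\le4t_i$, and $t_j/t_i=\abs{(F^{j-i})'(x_i)}\ge c$ for $i\le j$.

\smallskip\noindent\emph{Claim 3.} $\abs{z_0-z_n}\le Ct_n^{1/2}$ for all $n$.

\smallskip\noindent\emph{Proof of Claim 3.} Let $L=2/c$, let $U$ and $\Mc$ be given by Claim~2, and let $M$ be given by (II.2). Put $\bar t_i=\max_{h\le i}t_h$, so that $c\bar t_i\le t_i\le\bar t_i$. Cut $\{0,\ldots,n\}$ into the intervals on which $m=\lfloor\log_2\bar t_i\rfloor$ is constant.

Within one interval all ratios $t_j/t_i$ are at most $L$. Hence at most $M$ of its indices have $x_i\notin U$. We can therefore go from its first vertex to its last in at most $3M+1$ moves between vertices of the interval, each move being a branch or an element of $\Mc$. One more branch leads to the next interval.

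In the interval labelled $m$ we have $\delta(z_i)\le2^{m+3}$. By Claim~1,
\[
\abs{z_0-z_n}\le C\sum_{m\le\log_2\bar t_n}2^{m/2}\le Ct_n^{1/2}.
\]

\smallskip
Finally let $W=\{\gamma:\delta(\gamma o)\ge\delta_0\}$, and consider a segment $z_0,\ldots,z_n$ disjoint from $W$. If all its vertices are within $\varepsilon/4$ of $\xi$, we are done. Otherwise let $z_i$ be the last vertex that is not. Then $t_i\le16\delta_0/\varepsilon^2$, so by Claim~3 all earlier vertices are within $C\delta_0^{1/2}/\varepsilon$ of $z_i$. If $i<n$, then $\abs{z_i-z_{i+1}}\le C\delta_0^{1/2}$ by Claim~1, and all vertices after $z_i$ are within $\varepsilon/4$ of $\xi$. For small $\delta_0$ the diameter is less than $\varepsilon$.
\end{proof}

A path that repeats a vertex has only finitely many vertices. Any other path eventually avoids every finite set, and so converges to a point of $\Sb$ by Proposition~\ref{vis}.

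Call a box $(B,A)$ \emph{one-way} if no path aimed at $B$ visits $B$ and afterwards $A$. Translates of one-way boxes are one-way.

\begin{lemma}\label{oneway}
Every box contains a one-way box.
\end{lemma}
\begin{proof}
Let $W$ be given by Proposition~\ref{vis}, with $\varepsilon$ the distance between $B$ and $A$. A path that visits $B$ and afterwards $A$ passes through some $w\in W$ on the way. It is thus enough to shrink the box, for one $w$ at a time, so that no path from $w$ aimed at $B$ visits $A$.

Suppose this is impossible for some $w$. Let $A'\subset A$ be an open set meeting $\Sb$. The points $\xi\in B\cap\Sb_0$ whose path from $w$ exists and visits $A'$ are then dense in $B\cap\Sb_0$, and they form a relatively open set by (P2). Let $A'$ range over a countable base. By Baire's theorem some path accumulates at every point of $A\cap\Sb$. But a path has at most one accumulation point in $\Sb$.
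\end{proof}

\begin{proposition}\label{conv}
There is a $\Gamma$-invariant Borel set $E_0$, with $\dim E_0<d$, such that for $\xi\in\Sb_0\setminus E_0$ every $\xi$-path converges to $\xi$.
\end{proposition}
\begin{proof}
Let $F$ be of type~II, and put $E_0=\Gamma\Pc$. If a $\xi$-path repeats a vertex, then $x_n$ is eventually periodic and $t_n$ is bounded. By (II.2) the cycle lies in $\Pc$, so $\xi\in E_0$. Otherwise $\delta(z_n)\to0$ while $t_n\ge ct_0$, and $z_n\to\xi$ by~\eqref{e4}.

Let $F$ be of type~I. Fix a one-way box $(B,A)$, put $E_0=E(B,A)$, and let $\xi\in\Sb_0\setminus E_0$. By (P1) we may assume that the path $(\gamma_n)$ starts at the identity. Let $I_n$ be the component of the domain of $F^n$ that contains $\xi$. The first $n$ branches are constant on $I_n$, so $F^n=\gamma_n\m$ there.

By hypothesis the intervals $I_n$ shrink to $\xi$. Hence for infinitely many $n$ some endpoint $\xi_n$ of $I_{n+1}$ lies in $I_n$, and then $\gamma_n\m\xi_n\in D$. From now on we restrict indices to an infinite set on which $\gamma_n\m\xi_n$ is a fixed point $p$ of the finite set $D$.

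The points $\gamma_np=\xi_n$ differ from $\xi$ and tend to $\xi$. So the path has infinitely many vertices, and converges to some $\zeta\in\Sb$. Suppose $\zeta\ne\xi$. Then $\gamma_n\m o\to p$, since otherwise (b) would make $\gamma_np$ accumulate at $\zeta$.

Zooming $(A,B)$ into $\xi$, we find a translate $(B',A')$ of $(B,A)$ with $\xi\in B'$ and $\zeta\in A'$. Fix $n$ with $\xi_n\in B'$ and $\gamma_n\in A'$. As $m\to\infty$ we have $\gamma_n\gamma_m\m o\to\gamma_np=\xi_n$, so we can fix $m$ such that $\beta=\gamma_n\gamma_m\m$ lies in $B'$.

Since $\beta\xi_m=\xi_n$, there is $\xi'\in I_m\cap\Sb_0$ with $\beta\xi'\in B'$. The $\xi'$-path from the identity passes through $\gamma_m$. Multiplying it by $\beta$ we get a path aimed at $B'$ that goes from $\beta\in B'$ to $\gamma_n\in A'$. This is impossible, since $(B',A')$ is one-way.
\end{proof}

\section{End of proof of Theorem~\ref{main}}\label{s6}

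Put $\Sb_1=\Sb_0\setminus E_0$. A \emph{barrier} for a box $(B,A)$ is a finite subset of $\Gamma$ that meets every path starting in $A$ and aimed at $B\cap\Sb_1$. Such paths eventually enter $B$ by Proposition~\ref{conv}, so every box has a barrier by Proposition~\ref{vis}. By (P4), no barrier is empty.

Let $k\ge1$ be the least cardinality of a barrier, over all boxes. Fix a box $(B,A)$ having a barrier $T$ of cardinality $k$. A barrier for a box is a barrier for any smaller box, so by Lemma~\ref{oneway} we may assume that $(B,A)$ is one-way. Set
\[
E=E_0\cup E(B,A).
\]
By (P1), everything we prove about $(B,A,T)$ also holds for its $\Gamma$-translates.

\begin{lemma}\label{barrier}
\begin{enumerate}
\item For every $\tau\in T$, the open set $(B\cap\Sb)\times(A\cap\Sb)$ is contained in $\tau\Omega$.
\item For every $\xi\in B\cap\Sb_1$, the $\xi$-paths from the elements of $T$ are pairwise disjoint.
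\end{enumerate}
\end{lemma}
\begin{proof}
If a point of that open set were not in $\tau\Omega$, then by (P3) $T\setminus\{\tau\}$ would be a barrier for a smaller box around it. This proves~(1). In particular $\tau\m\xi\in\overline X$, so $\tau$ is admissible for every $\xi\in B\cap\Sb_0$.

Suppose that the $\xi$-paths from distinct $\tau,\tau'\in T$ share a vertex $\gamma$. By (P2) the same is true for all targets in a neighbourhood $B'\subset B$ of $\xi$. Then $(T\setminus\{\tau,\tau'\})\cup\{\gamma\}$ is a barrier for $(B',A)$ with fewer than $k$ elements, a contradiction.
\end{proof}

\begin{lemma}\label{key}
Let $\xi$ be regular, let $y\in\Sb\setminus E$ be different from $\xi$, and put
\[
\Lambda=\Lambda(\xi,y)=\{\gamma\in\Gamma:(\xi,y)\in\gamma\Omega\}.
\]
\begin{enumerate}
\item For every $\gamma\in\Lambda$, the point $(\xi,y)$ is interior to $\gamma\Omega$.
\item $\Lambda$ is the disjoint union of exactly $k$ two-sided infinite $\xi$-paths. Each of them converges forwards to $\xi$ and backwards to $y$.
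\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta_j$ zoom $(B,A)$ into $y$, and write $(B_j,A_j,T_j)=\beta_j(B,A,T)$. By Lemma~\ref{zoom} the sets $T_j$ converge to $y$, and we may assume that $\xi\in B_j$ and $y\in A_j$ for all $j$. By Lemma~\ref{barrier}(1), $(\xi,y)$ is interior to $\tau\Omega$ for every $\tau\in T_j$; in particular $T_j\subset\Lambda$.

\smallskip\noindent\emph{Claim.} Let $\gamma\in\Lambda$. For all large $j$, the $\xi$-path from some $\tau\in T_j$ reaches $\gamma$ after at least one step.

\smallskip\noindent\emph{Proof of Claim.} Fix $i$ with $\gamma\in B_i$, and let $j$ be so large that $T_j\subset A_i$. Zooming $(A,B)$ into $\xi$, we find a translate $(B^*,A^*)$ of $(B,A)$ with $\xi\in B^*$ and $\gamma\in A^*$. By Proposition~\ref{conv} there is $n$ such that each $\xi$-path starting in $T_j$ has its $n$th vertex in $B^*$.

By (P2) and (P3) there is $\xi'\in\Sb_1\cap B_i\cap B_j\cap B^*$ with two properties: the first $n$ steps from each element of $T_j$ are the same for $\xi'$ as for $\xi$, and some $\xi'$-path starting in $A_j$ passes through $\gamma$. This path also passes through some $\tau\in T_j$, because $T_j$ is a barrier. Since $(B_i,A_i)$ is one-way, $\gamma$ comes strictly after $\tau$. Since $(B^*,A^*)$ is one-way, it comes fewer than $n$ steps after $\tau$. So $\gamma$ is on the $\xi$-path from $\tau$, as claimed.

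\smallskip
By the claim, $\gamma\m(\xi,y)$ is a forward $F_e$-image of the interior point $\tau\m(\xi,y)$ of $\Omega$. This proves~(1).

Let $\sigma$ send each element of $\Lambda$ to the next vertex of its $\xi$-path. As $F_e$ maps $\Omega$ into itself, $\sigma$ maps $\Lambda$ into itself; by the claim it is onto. Any finite subset of $\Lambda$ lies, for large $j$, on the $k$ paths from $T_j$. These paths are disjoint by Lemma~\ref{barrier}(2), and repeat no vertex by Proposition~\ref{conv}. Hence $\sigma$ is a bijection with exactly $k$ orbits, all infinite, and each orbit meets $T_j$ for all large $j$.

Each orbit converges forwards to $\xi$, and by Proposition~\ref{vis} it also converges backwards. It accumulates at $y\ne\xi$, because it meets the sets $T_j$. So its backward limit is $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) The interior of $\Omega$ is nonempty by Lemma~\ref{barrier}(1). If $x\notin E$, zooming $(A,B)$ into $x$ gives a translate $(B^*,A^*)$ with $x\in B^*$ and $o\in A^*$. No path aimed at $B^*$ and starting in $B^*$ reaches the identity, so $(x,x)\notin\Omega$ by (P3).

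If $(x,y)\in\Omega'$, then $x\ne y$ and the identity is in $\Lambda(x,y)$. By Lemma~\ref{key}(1), $(x,y)$ is interior to $\Omega$. This gives the statement about fibres, as well as
\[
\partial\Omega\subset\bigl((\Gamma D\cup E)\times\Sb\bigr)\cup(\Sb\times E),
\]
from which the bounds on measure and dimension follow.

(2) The first statement is Proposition~\ref{conv}. For the second, zoom $(A,B)$ into $x$ to obtain a translate $(B^*,A^*,T^*)$ with $x\in B^*$ and $o,y\in A^*$. The $x$-path from the identity meets $T^*$ at some vertex $\gamma_n$. By Lemma~\ref{barrier}(1), $F_e^n(x,y)=\gamma_n\m(x,y)$ is interior to $\Omega$, and so are its further iterates.

(3) The preimages in $\Omega'$ of $(x,y)\in\Omega'$ correspond to the $\sigma$-preimages of the identity in $\Lambda(x,y)$, and there is exactly one. So $F_e$ is a bijection of $\Omega'$. It preserves $\eta$ because each branch does. Hence $\mu$ is invariant, and it is clearly absolutely continuous. It is finite on compact sets disjoint from the closed null set $\{x:(x,x)\in\Omega\}$, so it is $\sigma$-finite.

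Let $x_{-n}$ be the first coordinate of $F_e^{-n}(x,y)$. The $n$th vertex before the identity in $\Lambda(x,y)$ is $F^n_{x_{-n}}$, so Lemma~\ref{key}(2) gives $y=\lim F^n_{x_{-n}}o$. The sequence $(x_{-n})_{n\ge0}$ thus determines $(x,y)$. This is the property that characterizes the natural extension among invertible extensions~\cite[\S3.1]{Aa}.

Let $\Theta\subset\Omega'$ be an invariant set of positive measure. Count the paths in $\Lambda(\xi,y)$ whose vertices $\gamma$ satisfy $\gamma\m(\xi,y)\in\Theta$. This count is a measurable $\Gamma$-invariant function of $(\xi,y)$, positive on $\Theta$. By~(e) it is almost everywhere equal to a positive integer. It is additive in $\Theta$ and at most $k$, so there are at most $k$ ergodic components. Each of them is invertible, ergodic and nonatomic, hence conservative~\cite[\S1.2]{Aa}.

(4) Almost every $(\xi,y)$ has trivial stabilizer. The map $\gamma\mapsto\gamma\m(\xi,y)$ is then a bijection from $\Lambda(\xi,y)$ to $\Gamma(\xi,y)\cap\Omega$ that conjugates $\sigma$ with $F_e$. Apply Lemma~\ref{key}(2).

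(5) For regular $x\in X$ put
\[
\rho(x)=\inf_{n\ge0}\abs{(F^n)'(x)}\in[c,1],\qquad r=\log\abs{F'}+\log\rho\circ F-\log\rho.
\]
Then $r\ge0$. Fix $(\xi,y)$ as in Lemma~\ref{key}. For $\gamma\in\Lambda$ put $t(\gamma)=\abs{(\gamma\m)'(\xi)}$ and $u(\gamma)=\log\bigl(t(\gamma)\rho(\gamma\m\xi)\bigr)$. We have $u(\sigma\gamma)-u(\gamma)=r(\gamma\m\xi)$, so $u$ is nondecreasing along each of the $k$ paths.

Backwards $u\to-\infty$, by~\eqref{e4}, because the vertices tend to $y\ne\xi$. Forwards $u\to+\infty$. Indeed, if $\beta_j$ zooms $(A,B)$ into $\xi$, the path meets $\beta_jT$ for all large $j$. On this set $t$ is comparable to
\[
t(\beta_j)=\abs{\beta_j\m o-\beta_j\m\xi}^2/\delta(\beta_j\m o),
\]
which tends to infinity. So along each path the intervals $[u(\gamma),u(\sigma\gamma))$ partition $\Rb$.

Using Hopf coordinates, map the suspension space $\{(x,y,s):(x,y)\in\Omega',\ 0\le s<r(x)\}$ to $\Gamma\backslash T^1\Bb$ by
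\[
(x,y,s)\mapsto\Gamma\bigl(x,y,s+\log\rho(x)\bigr).
\]
By the definition of $r$ this map commutes with the flows, and it locally preserves measure. The preimages of almost every $\Gamma(\xi,y,s)$ correspond to the $\gamma\in\Lambda(\xi,y)$ with $u(\gamma)\le s<u(\sigma\gamma)$, and there is exactly one on each path. The map is thus almost everywhere $k$-to-one, and comparing total masses gives the formula for $\int r\ud\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa} J.~Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

\bibitem{AS} P.~Arnoux and T.~A. Schmidt, Natural extensions and Gauss measures for piecewise homographic continued fractions, \emph{Bull. Soc. Math. France} 147 (2019); arXiv:1709.05580.

\bibitem{Be} A.~F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem{EINN} H.~Ei, S.~Ito, H.~Nakada, and R.~Natsui, On the construction of the natural extension of the Hurwitz complex continued fraction map, \emph{Monatsh. Math.} 188 (2019).

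\bibitem{EKP} M.~Einsiedler, S.~Kadyrov, and A.~Pohl, Escape of mass and entropy for diagonal flows in real rank one situations, \emph{Israel J. Math.} 210 (2015); arXiv:1110.0910.

\bibitem{Fr} D.~Fried, Transitive Anosov flows and pseudo-Anosov maps, \emph{Topology} 22 (1983).

\bibitem{Gh} \'E.~Ghys, Sur l'invariance topologique de la classe de Godbillon--Vey, \emph{Ann. Inst. Fourier} 37 (1987).

\bibitem{Ja} V.~Jarn\'\i k, Zur metrischen Theorie der diophantischen Approximationen, \emph{Prace Mat.-Fiz.} 36 (1928--29).

\bibitem{KS} C.~Kalle and W.~Steiner, Beta-expansions, natural extensions and multiple tilings associated with Pisot units, \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{KU} S.~Katok and I.~Ugarcovici, Structure of attractors for $(a,b)$-continued fraction transformations, \emph{J. Mod. Dyn.} 4 (2010); arXiv:1004.4200.

\bibitem{KM} D.~Kleinbock and S.~Mirzadeh, Dimension drop for diagonalizable flows on homogeneous spaces, \emph{J. Mod. Dyn.} 20 (2024); arXiv:2207.13155.

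\bibitem{KSS} C.~Kraaikamp, T.~A. Schmidt, and W.~Steiner, Natural extensions and entropy of $\alpha$-continued fractions, \emph{Nonlinearity} 25 (2012).

\bibitem{LM} D.~Lind and B.~Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.

\bibitem{LV} A.~Lukyanenko and J.~Vandehey, Ergodicity of Iwasawa continued fractions via markable hyperbolic geodesics, \emph{Ergodic Theory Dynam. Systems} 43 (2023); arXiv:1805.09312.

\bibitem{NIT} H.~Nakada, S.~Ito, and S.~Tanaka, On the invariant measure for the transformations associated with some real continued-fractions, \emph{Keio Engrg. Rep.} 30 (1977).

\bibitem{Ni} P.~J. Nicholls, \emph{The ergodic theory of discrete groups}, Cambridge Univ. Press, 1989.

\bibitem{P22} G.~Panti, Attractors of dual continued fractions, \emph{J. Number Theory} 240 (2022); arXiv:2105.13237.

\bibitem{P24} G.~Panti, Purely periodic continued fractions and graph-directed iterated function systems, \emph{Ramanujan J.} (2024); arXiv:2307.16658.

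\end{thebibliography}

\end{document}
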